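\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CI}{\mathcal I}
\newcommand{\CD}{\mathcal D}
\newcommand{\CR}{\mathcal R}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\CU}{\mathcal U}
\newcommand{\CH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\title{Optimal a priori bounds and Gaussian tails for the generalized parabolic Anderson model in the full subcritical regime}
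\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove optimal a priori bounds for $(\partial_t-\Delta+m^2)u=\sigma(u)\diamond\xi$ on the torus, with bounded $\sigma$ and noise of any subcritical regularity $\alpha-2$. Pathwise, the solution is bounded by the power $2/\alpha$ of the homogeneous model norm, and this power is attained. For Gaussian noise this gives Weibull tails of exponent $\alpha$, which cannot be improved in general. For time-independent Gaussian noise, such as white noise in dimension two or three, we show that the supremum of the solution nevertheless has Gaussian tails. For white noise we also obtain the best constant, which is that of the additive equation. The proof combines a barrier that increases in time with coordinates in which the renormalized equation has an energy identity free of counterterms.
\end{abstract}

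\tableofcontents

\section{Introduction}

We ask how large the solution of the scalar singular SPDE
\begin{equation}\label{eq:gpam}
(\partial_t-\Delta+m^2)u=\sum_{i=1}^\ell\sigma_i(u)\xi_i,\qquad u(0,\cdot)=u_0\in L^\infty(\T^d),
\end{equation}
can become. Here $\T^d=\R^d/\mathbb Z^d$, $m\ge0$, and $\sigma=(\sigma_1,\dots,\sigma_\ell)$ is smooth and bounded together with sufficiently many derivatives. The noise has parabolic regularity $-\bar\beta$ with $\bar\beta\in(0,2)$. We write
\[
\alpha=2-\bar\beta,\qquad T_m=\frac{T}{1+m^2T}.
\]
Bounds that rule out explosion were obtained in
\begin{enumerate}
\item \cite{CFW,SZZ} for $\bar\beta$ slightly above $1$, and \cite{BC} for the sine-Gordon model with $\bar\beta<3/2$;
\item \cite{ES} for all $\bar\beta<2$. There Esquivel and Schwarzfischer bound the solution by the power $(r+\gamma/\alpha)\frac2\alpha$ of the model norm, where $\gamma\in(\bar\beta,2)$ and $r$ is the exponent of the model norm in the Schauder estimate. For $m>0$ they deduce moment bounds that are uniform in time.
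\end{enumerate}
The method of \cite{ES} has since been applied to the generalized KPZ equation \cite{SS} and to random attractors \cite{BGV}. Concentration estimates for Gaussian models are proved in \cite{FK,BHT}. As far as we know, neither the optimal form of the bound of \cite{ES} nor the tail of the solution has been determined, even for white noise on $\T^2$.

We work in the setting of \cite{ES}. Let $Z=(\Pi,\Gamma)$ be an admissible model on the regularity structure of \eqref{eq:gpam} \cite[Section 8]{Hai}, built from a smooth noise and renormalized by a strong preparation map \cite{BB}. The truncated heat kernel $K$ is taken even in $x$. Fix $\gamma\in(1\vee\bar\beta,2)$. As usual, we assume that $\gamma+\alpha$ and the homogeneities of the non-polynomial symbols used below are not integers. We need one fact about renormalization \cite{BCCH,BB}. There is a smooth function $F$ such that, whenever $\CU\in\CD^\gamma$ agrees with $\CI(\sum_i\sigma_i(\CU)\Xi_i)$ below order $\gamma$ up to polynomial terms,
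\begin{equation}\label{eq:ren}
\CR\Big(\sum_i\sigma_i(\CU)\Xi_i\Big)(z)=F(z,u(z),\nabla u(z)),\qquad u=\CR\CU .
\end{equation}
The function $F$ is affine in $\nabla u$, with coefficients that are bounded and Lipschitz in $u$, locally uniformly in $z$. By the solution of \eqref{eq:gpam} we mean the solution of $(\partial_t-\Delta+m^2)u=F(z,u,\nabla u)$. This equation obeys the comparison principle. Our constants do not depend on the regularization, so the bounds pass to limits of smooth models.

Let $V$ be the set of products of monomials and planted trees with total homogeneity below $\gamma$. Apart from monomials, only the finitely many symbols $\tau$, $\tau\Xi_i$, $\CI(\tau\Xi_i)$ with $\tau\in V$ are needed. For $j\in\N_0$, let $\tn Z_j$ be the usual norm of $Z$ on these symbols over $[j-1,j+3]\times\T^d$. Let $n(\tau)$ be the number of noises in $\tau$. The \emph{homogeneous norm} $N_j$ is the least $N\ge1$ such that
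\[
|(\Pi_z\tau)(\varphi_z^\lambda)|\le N^{n(\tau)}\lambda^{|\tau|},\qquad
|\langle\Gamma_{zz'}\tau,\tau'\rangle|\le N^{n(\tau)-n(\tau')}\norm{z-z'}_{\mathfrak s}^{|\tau|-|\tau'|}
\]
whenever $n(\tau)>n(\tau')\ge0$, with $z,z',\lambda,\varphi$ ranging as in $\tn Z_j$. In particular $N_j\le1\vee\tn Z_j$. Constants may depend on the regularity structure, $\gamma$, $K$, $\sigma$ and an upper bound for $m$. Any further dependence is indicated in the statements.

\begin{theorem}\label{thm:path}
For all $\eta\in(0,1]$, $T>0$ and $u_0\in L^\infty(\T^d)$,
\begin{equation}\label{eq:path}
\norm{u(T)}_\infty\le\min\{1,(1+\eta)e^{-m^2T}\}\norm{u_0}_\infty+C_\eta\sum_{0\le j<T}e^{-m^2(T-j)/2}N_j^{2/\alpha}.
\end{equation}
For $T\ge1$ the sum is at most $CT_m\max_{j<T}N_j^{2/\alpha}$.
\end{theorem}

Compared with \cite{ES}, the factor $r+\gamma/\alpha$ has left the exponent, the norm is smaller, and the initial condition decays at the rate $m^2$ of the free equation.

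\begin{remark}\label{rem:weibull}
Suppose that the noise is Gaussian, the renormalization is deterministic and $\sup_j\E\tn Z_j^2\le L$. A Banach-valued Gaussian polynomial $P$ of degree $n$ satisfies $\norm P_{L^p(\Omega)}\le C_np^{n/2}\norm P_{L^2(\Omega)}$ \cite[Section 3.2]{LT}. The two quantities in the definition of $N_j$ have degrees at most $n(\tau)$ and $n(\tau)-n(\tau')$. Hence $\norm{N_j}_{L^p(\Omega)}\le C_L\sqrt p$, as in \cite{FK,BHT}, and \eqref{eq:path} gives
\[
(\E\norm{u(T)}_\infty^p)^{1/p}\le(1+\eta)e^{-m^2T}\norm{u_0}_\infty+C_{\eta,L}(1+T_m)\,p^{1/\alpha},\qquad p\ge1 .
\]
Thus $\E\exp(c\norm{u(T)}_\infty^\alpha)<\infty$ for some $c>0$.
\end{remark}

Both the theorem and this consequence are optimal for every $\alpha$ and $d$.

\begin{proposition}\label{prop:opt}
Let $\ell=2$, $\sigma=(\cos,\sin)$ and $u_0=0$.
\begin{enumerate}
\item There is $c>0$ such that, for every large $N$, some smooth noise has a canonical model with $\sup_jN_j\le N$ and satisfies $\sup_{t\le T}\norm{u(t)}_\infty\ge c\,T_mN^{2/\alpha}$ for all $T\ge1$.
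\item Let $m=0$. There are smooth centred Gaussian noises $\xi^J(t)$, $J\in\N$, whose canonical models satisfy $\sup_{J,j}\E\tn{Z^J}_j^2<\infty$, such that $u^J(1)$ converges almost surely to a limit $u(1)$ with $\E\exp(|u(1)|^\kappa)=\infty$ for every $\kappa>\alpha$.
\end{enumerate}
\end{proposition}

In the singular regime $\alpha<1$, the model norm alone therefore does not even give exponential moments. Our main result is that the tails are Gaussian in the case that gives the model its name, when the noise does not depend on time. Let $\xi$ be a smooth centred $\R^\ell$-valued Gaussian field on $\T^d$, typically a mollification of a rough one. Assume that for some $L\ge1$:
\begin{itemize}
\item[(A1)] $F=\sigma(u)\cdot\xi(x)+c(u)$ with a deterministic counterterm $c$;
\item[(A2)] $\P(N_0\le L)\ge1/2$;
\item[(A3)] $\E\langle\xi,\varphi\rangle^2\le L^2\norm\varphi_{H^s}^2$ for all smooth $\varphi$, where $s<\min\{\alpha,1,2-d/2\}$.
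\end{itemize}
No bound on $c$ enters the estimates. Put
\[
Y_T=\sup_{u_0\in L^\infty}\,\sup_{t\le T}\big(\norm{u(t)}_\infty-\norm{u_0}_\infty\big),\qquad
P_t=e^{t(\Delta-m^2)},\qquad \sigma_*=\limsup_{|y|\to\infty}|\sigma(y)| .
\]

\begin{theorem}\label{thm:gauss}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}
\item For all $T>0$ and $R\ge0$,
\begin{equation}\label{eq:gauss}
\P\big(Y_T>C_{L,s}(1+T_m)(1+R)\big)\le e^{-R^2/2}.
\end{equation}
Consequently $\norm{Y_T}_{L^p(\Omega)}\lesssim(1+T_m)\sqrt p$. If $m>0$, this also holds for $T=\infty$, with $T_m=m^{-2}$.
\item Suppose moreover that $s\le0$ and that the components of $\xi$ are independent and identically distributed, with non-negative covariance function. Let $v_T=\sup_x\E\big(\int_0^TP_t\xi_1(x)\,dt\big)^2$. Then for all $T<\infty$, $\eta>0$ and $R\ge0$,
\begin{equation}\label{eq:sharp}
\P\big(Y_T>C_{L,s,T,\eta}+(\sigma_*\sqrt{v_T}+\eta)R\big)\le e^{-R^2/2}.
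\end{equation}
\end{enumerate}
\end{theorem}

For constant $\sigma$, the field $u(T)$ is Gaussian with maximal variance $\sigma_*^2v_T$. So neither the Gaussian decay nor the constant $\sigma_*\sqrt{v_T}$ can be improved.

\begin{remark}
Consider mollifications of a noise with independent stationary components and spectral density $O((1+|k|)^{2s})$. We can take any $\bar\beta>s+d/2$ in $(0,2)$, so the restriction in (A3) amounts to
\[
s<2-d/2\qquad\text{and}\qquad s<1-d/4 .
\]
The first inequality is subcriticality. The second follows from the first if $d\ge4$, and says that $|\Xi\CI(\Xi)|>-d/2$. These are the conditions of the BPHZ theorem \cite{CH,HS}, applied in the space variables with the kernel $\int K\,dt$, whose conclusion gives (A2) uniformly in the mollification. Condition (A1) holds for the BPHZ model: gradient counterterms come from trees with one factor $X_i$, and their constants vanish by the symmetry $x\mapsto-x$. White noise on $\T^2$ and $\T^3$, with a non-negative mollifier, is covered by both parts of the theorem.
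\end{remark}

We now describe the proofs. Theorem \ref{thm:path} follows from the comparison argument of \cite{ES}, once the size of the model has been moved into the nonlinearity by a dilation. That argument loses a constant on each interval of local existence. If $\xi$ is shifted by a Cameron--Martin vector of norm $R$, it uses about $R^{2/\alpha}$ intervals, whereas Gaussian tails need a bound linear in $R$. We therefore use regularity structures only for the unshifted noise. They provide a foliation of $\T^d\times\R$ by graphs of almost stationary solutions. Let $\nu=\alpha\wedge1$, and let $[\cdot]_\nu$ be the H\"older seminorm on $\T^d$.

\begin{lemma}\label{lem:fol}
Suppose that $F=F(x,u)$ and $N_0\le L$. For each $\delta\in(0,\frac14]$ there are a constant $M=M(\delta,L)\ge1$ and a smooth $\Phi:\T^d\times\R\to\R$ such that, for all $a\in\R$,
\[
|\Phi-a|\le\delta,\qquad|\partial_a\Phi-1|\le\delta,\qquad|\Delta_x\Phi+F(x,\Phi)|\le M,\qquad[\Phi(\cdot,a)]_\nu+[\partial_a\Phi(\cdot,a)]_\nu\le M .
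\]
\end{lemma}

In the coordinate $a$ the singular terms disappear and the equation has an energy identity. For a solution that increases in time, this identity can be restricted to superlevel sets. De Giorgi's method then gives the following deterministic estimate.

\begin{proposition}\label{prop:det}
Suppose that $F=F(x,u)$ and $N_0\le L$. Let $h\in C^\infty(\T^d;\R^\ell)$ and let $u$ solve
\begin{equation}\label{eq:shift}
(\partial_t-\Delta+m^2)u=F(x,u)+\sigma(u)\cdot h,\qquad u(0)=u_0 .
\end{equation}
\begin{enumerate}
\item If $s<\min\{\alpha,1,2-d/2\}$, then for $t\le T$,
\[
\norm{u(t)}_\infty\le\norm{u_0}_\infty+C_{L,s}(1+T_m)(1+\norm h_{H^{-s}}).
\]
\item If $2\le q<\infty$, $q>d/2$ and $\eta>0$, then for $t\le T$,
\[
\norm{u(t)}_\infty\le\norm{u_0}_\infty+\sigma_*\Big\lVert\int_0^TP_r|h|\,dr\Big\rVert_\infty+\eta\norm h_{L^q}+C_{L,q,T,\eta}.
\]
\end{enumerate}
\end{proposition}

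Theorem \ref{thm:gauss} then follows from Borell's inequality.

\begin{remark}
Several ideas are borrowed. That the local theory is uniform under shifts $\sigma(a+\cdot)$ is the key observation of \cite{ES}. The substitution $u=\Phi(x,a)$ is a nonlinear relative of the exponential transform of \cite{HL}, and of Weierstrass's fields of extremals. A one-sided minimizing property of monotone flows is familiar from mean curvature flow \cite{Whi}. The level set argument is that of De Giorgi and Stampacchia \cite{Sta}. Combining a pathwise bound for shifted noise with Borell's inequality is the scheme of \cite{CLL}. For rough differential equations driven by fractional Brownian motion, Gaussian tails were shown to fail in \cite{BG}.
\end{remark}

\begin{remark}
We do not obtain the decay of $u_0$ in \eqref{eq:path} and the Gaussian tail in \eqref{eq:gauss} in a single estimate. Also, Proposition \ref{prop:opt} identifies the worst tail among time-dependent Gaussian noises, not the tail for each of them.
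\end{remark}

\section{Proofs of the main theorems}

We begin with a version of \cite[Lemma 2.1]{ES} that has the right time scale and allows small non-constant initial data.

\begin{lemma}\label{lem:local}
There is $C_0\ge1$ with the following property. Let $t_0\in[j,j+1]$, $\theta\in(0,1]$, $0\le\mu\le1/\theta$ and
\begin{equation}\label{eq:step}
C_0N_j\theta^{\alpha/2}\le\delta\le\tfrac14 .
\end{equation}
For $a\in\R$ and $w_0\in C(\T^d)$ with $\norm{w_0}_\infty\le1$, let $w$ solve
\begin{equation}\label{eq:w}
(\partial_t-\Delta+\mu)w=F(z,a+w,\nabla w),\qquad w(t_0)=w_0 .
\end{equation}
Equip the pairs $(a,w_0)$ with the norm $|a|+\norm{w_0}_\infty$. Then:
\begin{enumerate}
\item for $t\in[t_0,t_0+\theta]$, the map $(a,w_0)\mapsto w(t)-e^{(t-t_0)(\Delta-\mu)}w_0\in C(\T^d)$ is bounded by $\delta$ and is $\delta$-Lipschitz;
\item the map $(a,w_0)\mapsto w(t_0+\theta)$ is bounded and Lipschitz for $[\cdot]_\nu$, with constant $C_0\theta^{-\nu/2}$.
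\end{enumerate}
\end{lemma}

\begin{proof}
Translate time so that $t_0=0$, and write $N=N_j$. Let $G$ be the heat kernel and $\CP$ its lift. Thus $\CR\CP f=G*\CR f$, and $\CP f-\CI f$ is polynomial. For an admissible model of bounded norm on $[-1,2]\times\T^d$, the following estimates hold on $(0,\theta]$, uniformly in $\theta\le1$ \cite[Propositions 6.12, 6.13, Theorem 7.1, Lemmas 7.3, 7.5]{Hai}.
\begin{itemize}
\item[(a)] $\tn{Gw_0}_{\gamma,0}\lesssim\norm{w_0}_\infty$.
\item[(b)] The map $\CW\mapsto\sigma_i(\CW)\Xi_i$ is bounded and Lipschitz from bounded sets of $\CD^{\gamma,0}$ to $\CD^{\gamma-\bar\beta,-\bar\beta}$. The constants depend on $\sigma$ only through the suprema of finitely many derivatives.
\item[(c)] $\tn{\CP(1_{t>0}f)}_{\gamma,0}\lesssim\theta^{\alpha/2}\tn f_{\gamma-\bar\beta,-\bar\beta}$.
\end{itemize}
Since $\gamma<2$ and $\mu\theta\le1$, the functions $e^{\pm\mu t}\mathbf 1$ are uniformly bounded in $\CD^{\gamma,0}$ on $(0,\theta]$. Multiplication by them is therefore bounded on both spaces.

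Define the dilation $D\tau=N^{-n(\tau)}\tau$. It is multiplicative, commutes with $\CI$ and fixes polynomials. Hence $\tilde Z=(\Pi D,D^{-1}\Gamma D)$ is an admissible model. The coefficient $\langle\Gamma_{zz'}\tau,\tau'\rangle$ vanishes if $n(\tau')>n(\tau)$, and is a polynomial in $z-z'$ independent of the model if $n(\tau')=n(\tau)$. By the definition of $N$, the norm of $\tilde Z$ is thus bounded by a universal constant. For the model $\tilde Z$ consider
\begin{equation}\label{eq:fp}
\CW=e^{-\mu t}Gw_0+Ne^{-\mu t}\CP\Big(1_{t>0}\,e^{\mu t}\sum_i\sigma_i(a\mathbf 1+\CW)\Xi_i\Big).
\end{equation}
(If $K$ is cut from the massive heat kernel, as in \cite{ES}, use that kernel for $G$ and $\mu-m^2$ for $\mu$ in this formula.)

The first term has norm at most $C_1\norm{w_0}_\infty$. Apply (b) to $\sigma(a+\cdot)$, whose derivatives have the same suprema as those of $\sigma$. On the ball of radius $C_1+1$, the second term is then bounded by $\epsilon=C_2N\theta^{\alpha/2}$ and is $\epsilon$-Lipschitz in $(a,\CW)$. For the dependence on $a$, absorb $(a'-a)\mathbf 1$ into $\CW$ if $|a-a'|\le1$, and use boundedness otherwise. If $C_0$ is large, then $\epsilon\le\frac12$, and \eqref{eq:fp} has a unique solution in the ball. Two such solutions satisfy
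\[
\tn{\CW-\CW'}_{\gamma,0}\le2C_1\norm{w_0-w_0'}_\infty+|a-a'| .
\]
So the second term of \eqref{eq:fp} is $(2C_1+2)\epsilon$-Lipschitz in $(a,w_0)$.

The modelled distribution $D\CW$ solves \eqref{eq:fp} for the model $Z$ without the factor $N$, and has the same reconstruction. By \eqref{eq:ren} with $\CU=a\mathbf 1+D\CW$, this reconstruction is $w$. Since $w=\langle\CW,\mathbf 1\rangle$, the first claim follows for large $C_0$. The smallest positive homogeneity in $V$ is $\nu$, so the definition of $\CD^{\gamma,0}$ gives $[\langle\CW,\mathbf 1\rangle(\theta,\cdot)]_\nu\lesssim\theta^{-\nu/2}\tn\CW_{\gamma,0}$. Applied to $\CW$ and to $\CW-\CW'$, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
We first recall the barrier argument of \cite{ES}. Assume \eqref{eq:step} and $m^2\theta\le1$. Let $w_a$ solve \eqref{eq:w} with $\mu=m^2$ and $w_0=0$, so that $|w_a|\le\delta$ and $|\partial_aw_a|\le\delta$. Put $a(t)=\pm e^{-m^2(t-t_0)/(1+\delta)}\norm{u(t_0)}_\infty$ and $B=a(t)+w_{a(t)}$. Then
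\[
(\partial_t-\Delta+m^2)B-F(z,B,\nabla B)=m^2a(t)\Big(1-\frac{1+\partial_aw_a}{1+\delta}\Big)
\]
has the sign of $a(t)$. By comparison,
\begin{equation}\label{eq:one}
\norm{u(t_0+\theta)}_\infty\le e^{-m^2\theta/(1+\delta)}\norm{u(t_0)}_\infty+\delta .
\end{equation}

To reach the rate $m^2$ we let $\delta$ depend on time. Choose $\eta'\in(0,\frac14]$ with $e^{4\eta'/\alpha}\le1+\eta$. For integers $0\le j<T$ put $\delta_j=\eta'e^{-\alpha m^2(T-j)/4}$. Divide $[j,(j+1)\wedge T]$ into
\[
n_j=\big\lceil m^2+(C_0N_j/\delta_j)^{2/\alpha}\big\rceil\le C_\eta\,e^{m^2(T-j)/2}N_j^{2/\alpha}
\]
equal steps. On each of them \eqref{eq:one} holds with $\delta=\delta_j$. The product of the exponential factors between a division point $t$ and $T$ is at most $1$. It is also at most
\[
\exp\Big(-m^2(T-t)+m^2\int_0^T\delta_{\lfloor r\rfloor}\,dr\Big)\le e^{4\eta'/\alpha}e^{-m^2(T-t)}\le(1+\eta)e^{-m^2(T-t)} .
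\]
Iterating \eqref{eq:one}, each step in $[j,j+1]$ therefore contributes at most $e^{-m^2(T-j-1)}$ at time $T$. Summing over the steps gives \eqref{eq:path}.
\end{proof}

Lemma \ref{lem:local} with a large auxiliary mass produces the foliation.

\begin{proof}[Proof of Lemma \ref{lem:fol}]
Apply Lemma \ref{lem:local} with $\delta/4$ in place of $\delta$, and with $t_0=0$, $\theta=(\delta/(4C_0L))^{2/\alpha}$ and $\mu=1/\theta$. Equation \eqref{eq:w} is now autonomous. Let $S^a_t$ be its semiflow on $C(\T^d)$. Since $e^{-1}+\delta/4<\frac12$, the map $S^a_\theta$ sends the closed unit ball to itself and is $\frac12$-Lipschitz there. Its fixed point $w_a$ satisfies
\[
\norm{w_a}_\infty\le\delta/2,\qquad\norm{w_a-w_{a'}}_\infty\le\tfrac\delta2|a-a'| .
\]
For small $t$, the function $S^a_tw_a$ lies in the unit ball and is also fixed by $S^a_\theta$. Hence $S_t^aw_a=w_a$, that is,
\[
\Delta w_a+F(x,a+w_a)=\mu w_a .
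\]
The map $(a,w_0)\mapsto S^a_\theta w_0$ is smooth because $F$ is. By the implicit function theorem and elliptic regularity, $w_a(x)$ is smooth in $(x,a)$. Put $\Phi(x,a)=a+w_a(x)$. The first three bounds follow from the two displays. The last follows from the second part of Lemma \ref{lem:local}.
\end{proof}

We next construct the increasing barrier. A dot denotes $\partial_t$. We write $\int$ for the integral over $\T^d$ and $\iint$ for the integral over $[0,t]\times\T^d$.

\begin{lemma}\label{lem:barrier}
In the setting of Proposition \ref{prop:det}, let $\delta,M,\Phi$ be as in Lemma \ref{lem:fol}. Let $y_0\ge\norm{u_0}_\infty$ and put $\Psi(x,y)=\Phi(x,y_0+2+y)$. Let $g(x,y)$ be smooth, bounded and Lipschitz, with $g(x,y)\ge\sigma(y)\cdot h(x)$ for $y\ge y_0$. Then there is a smooth function $a(t,x)$ with
\[
a(0,\cdot)<0,\qquad\dot a\ge0,\qquad u\le y_0+3+a,
\]
which has the following property. Let $k(t,x)$ be smooth with $k\ge0$ and $\dot k\ge0$, and put $b=a-k$. Let $\chi:\R\to[0,1]$ be smooth, non-decreasing and zero on $(-\infty,0]$. Then for all $t$,
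\begin{equation}\label{eq:energy}
\begin{split}
\frac12\int\chi(b)|\nabla a|^2\Big|_t+\iint\chi(b)\,\dot a\,(\dot a+m^2a)
&\le\iint\chi(b)\,\dot a\,\frac{\partial_y\Psi(x,a)}{(1-\delta)^2}\big(M+g(x,\Psi(x,a))\big)\\
&\quad+\frac12\iint\chi'(b)\big[(1+8\delta)\dot a|\nabla k|^2-\dot a|\nabla b|^2-\dot k|\nabla a|^2\big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty((-1,1))$ with $\psi\ge0$ and $\psi(0)=1$. Let $U$ solve
\[
(\partial_t-\Delta+m^2)U=F(x,U)+g(x,U)+\Lambda\psi(U-y_0),\qquad U(0)=y_0,
\]
where $\Lambda\ge0$ is so large that $\dot U(0)\ge0$. The size of $\Lambda$ will play no role. The equation is autonomous, so $\dot U$ solves a homogeneous linear parabolic equation, and $\dot U\ge0$ for all times. In particular $U\ge y_0$. Thus $U$ is a supersolution of \eqref{eq:shift}, and $u\le U$.

Define $a$ by $U=\Psi(x,a)$. The three displayed properties follow from Lemma \ref{lem:fol}. Put $\rho=(\partial_y\Psi)(x,a)$ and $\rho'=(\partial_y^2\Psi)(x,a)$. The chain rule gives $\dot U=\rho\dot a$ and
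\[
\rho\big(\Delta U-(\Delta_x\Psi)(x,a)\big)=\rho^2\Delta a+2\rho\,(\nabla_x\partial_y\Psi)(x,a)\cdot\nabla a+\rho\rho'|\nabla a|^2=\operatorname{div}(\rho^2\nabla a)-\rho\rho'|\nabla a|^2 .
\]
Hence
\[
\rho^2\dot a=\operatorname{div}(\rho^2\nabla a)-\rho\rho'|\nabla a|^2+\rho Q,
\]
where $Q=(\Delta_x\Psi)(x,a)+F(x,U)+g(x,U)-m^2U+\Lambda\psi(U-y_0)$. Where $a\ge0$ we have $U\ge y_0+1+a$, and therefore
\begin{equation}\label{eq:Q}
Q\le M+g(x,U)-m^2a .
\end{equation}
Let $e=\frac12\rho^2|\nabla a|^2$. Since $\Psi$ does not depend on time, $\dot e=\rho\rho'\dot a|\nabla a|^2+\rho^2\nabla a\cdot\nabla\dot a$. Multiplying the equation for $a$ by $\dot a$, we obtain
\[
\dot e+\rho^2\dot a^2=\operatorname{div}(\rho^2\dot a\nabla a)+\rho Q\dot a .
\]
Multiply by $\chi(b)$, which vanishes at time $0$, and integrate. The terms containing $\chi'(b)$ combine by means of
\[
\dot b\,e-\rho^2\dot a\,\nabla a\cdot\nabla b=\tfrac12\rho^2\big[\dot a|\nabla k|^2-\dot a|\nabla b|^2-\dot k|\nabla a|^2\big].
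\]
The result is
\[
\int\chi(b)e\Big|_t+\iint\chi(b)\rho^2\dot a^2=\iint\chi(b)\rho Q\dot a+\frac12\iint\chi'(b)\rho^2\big[\dot a|\nabla k|^2-\dot a|\nabla b|^2-\dot k|\nabla a|^2\big].
\]
No derivative of $\rho$ appears here. Divide by $(1-\delta)^2$. Both $\rho/(1-\delta)^2$ and $\rho^2/(1-\delta)^2$ lie in $[1,1+8\delta]$. Using \eqref{eq:Q} and $\dot a,\dot k,\chi'\ge0$, we arrive at \eqref{eq:energy}.
\end{proof}

If $\phi\in H^1(\T^d)$ vanishes outside a set $A$, the inequalities of Nash and H\"older give
\begin{equation}\label{eq:nash}
\norm\phi_{L^2}\le C|A|^{1/d}\norm\phi_{H^1},\qquad\norm\phi_{L^1}\le C|A|^{1/2+1/d}\norm\phi_{H^1}.
\end{equation}
In particular, there is $c_d>0$ such that $\norm\phi_{H^1}\le2\norm{\nabla\phi}_{L^2}$ whenever $|A|\le c_d$. We use the following form of Stampacchia's lemma.

\begin{lemma}\label{lem:dg}
Let $\omega\ge0$ satisfy $\epsilon:=\omega+\frac1d-\frac12>0$. Let $v$ be smooth on $\T^d$ and put $A_l=\{v>l\}$. Suppose that $|A_{l_0}|\le c_d$ and that $\norm{\nabla(v-l)_+}_{L^2}\le D|A_l|^\omega$ for all $l\ge l_0$. Then $v\le l_0+C_\omega D|A_{l_0}|^\epsilon$.
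\end{lemma}

\begin{proof}
The Lipschitz function $y(l)=\norm{(v-l)_+}_{L^1}$ satisfies $y'=-|A_l|$ almost everywhere. By \eqref{eq:nash}, $y(l)\le CD|A_l|^{1+\epsilon}$ for $l\ge l_0$. Hence $(y^{\epsilon/(1+\epsilon)})'\le-cD^{-1/(1+\epsilon)}$ as long as $y>0$. So $y$ vanishes once $l-l_0$ exceeds $CD^{1/(1+\epsilon)}y(l_0)^{\epsilon/(1+\epsilon)}\le C'D|A_{l_0}|^\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
It suffices to bound $u$ from above. Indeed, $-u$ solves an equation of the same form, for which $-\Phi(x,-a)$ has the properties in Lemma \ref{lem:fol}. Since $\dot a\ge0$, it then suffices to bound $a(T,\cdot)$ in Lemma \ref{lem:barrier}.

\medskip\noindent\emph{Part 1.}
Increasing $s$ if necessary, we may assume $s>-d/2$. Take $\delta=\frac14$, $y_0=\norm{u_0}_\infty$ and $g=\sigma\cdot h$. Let $k\ge0$ be a constant, and put $b_k=(a(T)-k)_+$ and $A_k=\{a(T)>k\}$. The last integral in \eqref{eq:energy} is non-positive, so we may drop it and let $\chi$ increase to $1_{(0,\infty)}$. For each $x$,
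\[
\int_0^T1_{a>k}\,\dot a\,dt=b_k,\qquad\int_0^T1_{a>k}\,\dot a^2\,dt\ge\frac{b_k^2}T,\qquad\int_0^T1_{a>k}\,a\dot a\,dt\ge\frac{b_k^2}2 .
\]
Since $T_m^{-1}=T^{-1}+m^2$, we get
\begin{equation}\label{eq:level}
\norm{\nabla b_k}_{L^2}^2+T_m^{-1}\norm{b_k}_{L^2}^2\le6M\norm{b_k}_{L^1}+4\,|\langle h,\Theta(\cdot,b_k)\rangle|,
\end{equation}
where
\[
\Theta(x,b)=\int_k^{k+b}\sigma(\Psi(x,y))\,\partial_y\Psi(x,y)\,dy .
\]
By Lemma \ref{lem:fol}, this integrand is bounded and $\nu$-H\"older in $x$, uniformly in $y$. Thus for $b,b'\ge0$,
\[
|\Theta(x,b)|\le Cb,\qquad|\Theta(x,b)-\Theta(x',b')|\le C|b-b'|+Cb|x-x'|^\nu .
\]
If $0\le s<\nu$, the Gagliardo form of the $H^s$ norm gives
\[
\norm{\Theta(\cdot,b_k)}_{H^s}\le C\norm{b_k}_{H^s}\le C\norm{b_k}_{L^2}^{1-s}\norm{b_k}_{H^1}^s .
\]
If $s<0$, the embedding $L^p\subset H^s$ with $\frac1p=\frac12-\frac sd$ gives $\norm{\Theta(\cdot,b_k)}_{H^s}\le C|A_k|^{-s/d}\norm{b_k}_{L^2}$. In both cases \eqref{eq:nash} yields
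\[
\norm{\Theta(\cdot,b_k)}_{H^s}\le C|A_k|^\omega\norm{b_k}_{H^1},\qquad\omega=\frac{1-s}d\le\frac12+\frac1d .
\]
With $R=1+\norm h_{H^{-s}}$, inequality \eqref{eq:level} becomes
\begin{equation}\label{eq:level2}
\norm{\nabla b_k}_{L^2}^2+T_m^{-1}\norm{b_k}_{L^2}^2\le CR\,|A_k|^\omega\norm{b_k}_{H^1}.
\end{equation}
For $k=0$, Young's inequality gives $\norm{b_0}_{L^2}\le C(1+T_m)R$. By Chebyshev's inequality, $|A_{k_0}|\le c_d$ for $k_0=C'(1+T_m)R$. For $k\ge k_0$, \eqref{eq:level2} then gives $\norm{\nabla b_k}_{L^2}\le CR|A_k|^\omega$. The condition $\omega+\frac1d>\frac12$ is exactly $s<2-d/2$. Lemma \ref{lem:dg} shows that $a(T)\le k_0+CR$, as required.

\medskip\noindent\emph{Part 2.}
We may assume $\eta\le1$. Choose $y_*\ge0$ such that $|\sigma(y)|\le\sigma_*+\eta$ for $|y|\ge y_*$. With $\delta\le\eta\wedge\frac14$ to be fixed below, take
\[
y_0=\norm{u_0}_\infty+y_*,\qquad g=(\sigma_*+\eta)\sqrt{1+|h|^2},\qquad f=(1+8\delta)(M+g),\qquad R=\norm f_{L^q}.
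\]
In this part $C_\eta$ may depend on $\eta$, $q$ and $T$, but not on $\delta$, $M$ or $f$.

Let $\bar\chi(b)=\int_0^b\chi$. For $k$ as in Lemma \ref{lem:barrier}, put
\[
E=\frac12\int\chi(b)\big(|\nabla a|^2-|\nabla b|^2\big)=-\int\bar\chi(b)\Delta k+\frac12\int\chi(b)|\nabla k|^2 .
\]
Differentiating, and integrating the term $\chi(b)\nabla k\cdot\nabla\dot k$ by parts, gives
\[
\dot E=-\int\chi(b)\dot a\Delta k-\int\bar\chi(b)\Delta\dot k+\frac12\int\chi'(b)\big[\dot a|\nabla k|^2-\dot k\big(|\nabla a|^2-|\nabla b|^2\big)\big].
\]
Subtract the time integral of this identity from \eqref{eq:energy}, and drop the non-positive term $-\frac12\iint\chi'(b)(\dot a+\dot k)|\nabla b|^2$ on the right. We obtain
\begin{equation}\label{eq:rel}
\frac12\int\chi(b)|\nabla b|^2\Big|_t+\iint\chi(b)\,\dot a\,(\dot a-\Delta k+m^2a-f)\le\iint\bar\chi(b)\Delta\dot k+4\delta\iint\chi'(b)\dot a|\nabla k|^2 .
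\end{equation}
We compare $a$ with
\[
\bar k(t)=\int_0^{t+\eta}P_rf\,dr+\eta Rt\ge0,\qquad\text{which satisfies}\qquad(\partial_t-\Delta+m^2)\bar k\ge f .
\]
Since $q>d/2$, there is a finite $p\ge q$ with $p>d$ and $\frac1q-\frac1p<\frac1d$. Heat kernel estimates give, on $[0,T]$,
\begin{equation}\label{eq:k}
\eta R\le\partial_t\bar k\le C_\eta R,\qquad|\partial_t^2\bar k|+|\nabla\partial_t\bar k|+|\Delta\partial_t\bar k|\le C_\eta R,\qquad\norm{\nabla\bar k}_{L^p}\le C_\eta R .
\end{equation}
Put $v=a(T)-\bar k(T)$ and $A_l=\{v>l\}$. We show that $v\le3\eta R$ in two steps.
\begin{enumerate}
\item Use \eqref{eq:rel} with $k=\bar k$, and with $\chi$ such that $\chi=1$ on $[\eta R,\infty)$ and $\chi'\le2/(\eta R)$. Where $b>0$ we have $\dot a-\Delta k+m^2a-f\ge\dot b$. Also $\chi(b)\dot a\dot b\ge\dot k\,\partial_t\bar\chi(b)$, the difference being $\chi(b)\dot b^2$. Integrating by parts in time,
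\[
\int\dot k\,\bar\chi(b)\Big|_t\le\iint\bar\chi(b)(\ddot k+\Delta\dot k)+4\delta\iint\big(\partial_t\chi(b)+\chi'(b)\dot k\big)|\nabla k|^2 .
\]
By \eqref{eq:k} and another integration by parts in time, the last integral is at most $C_\eta R^2$. Dividing by $\eta R$ and applying Gronwall's lemma, we get $\int\bar\chi(v)\le C_\eta\delta R$. Since $\bar\chi\ge\eta R$ on $[2\eta R,\infty)$, it follows that $|A_{2\eta R}|\le C_\eta\delta$.

\item Use \eqref{eq:rel} at time $T$ with the time-independent level $k=\bar k(T,\cdot)+l$, where $l\ge2\eta R$. Now $\chi'(b)\dot a=\partial_t\chi(b)$. Where $b>0$ we have $-\Delta k+m^2a-f\ge-\partial_t\bar k(T)\ge-C_\eta R$. Letting $\chi$ increase to $1_{(0,\infty)}$ gives
\[
\frac12\norm{\nabla(v-l)_+}_{L^2}^2\le C_\eta R\,\norm{(v-l)_+}_{L^1}+\int_{A_l}|\nabla\bar k(T)|^2 .
\]
If $\delta$ is small, then $|A_l|\le c_d$ by the first step. So \eqref{eq:nash} and \eqref{eq:k} give $\norm{\nabla(v-l)_+}_{L^2}\le C_\eta R|A_l|^{1/2-1/p}$. By Lemma \ref{lem:dg},
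\[
v\le2\eta R+C_\eta R\,\delta^{1/d-1/p}.
\]
We fix $\delta=\delta(\eta,q,T)$ so that the right side is at most $3\eta R$.
\end{enumerate}
Since $\norm{P_rf}_\infty\le C(r\wedge1)^{-d/(2q)}R$, we conclude that
\[
a(T)\le\Big\lVert\int_0^TP_rf\,dr\Big\rVert_\infty+C_{q,T}\,\eta^{1-d/(2q)}R .
\]
Finally, $f\le(1+8\eta)(\sigma_*+\eta)|h|+CM$ and $\norm{\int_0^TP_r|h|\,dr}_\infty\le C_{q,T}\norm h_{L^q}$. This proves the claim with $C_{q,T}\eta^{1-d/(2q)}$ in place of $\eta$, which suffices because $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By (A1), $Y_T$ is a deterministic functional of the smooth field $\xi$. It is measurable, since by comparison and continuity only rational constants $u_0$ and rational times matter. Let $\CH$ be the Cameron--Martin space of $\xi$. Its elements are smooth and satisfy
\begin{equation}\label{eq:cm}
|\langle h,\varphi\rangle|\le\norm h_\CH\,(\E\langle\xi,\varphi\rangle^2)^{1/2},\qquad\varphi\in L^1 .
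\end{equation}
By (A3), $\norm h_{H^{-s}}\le L\norm h_\CH$.

Borell's inequality \cite{Bor} states that if $\P(\xi\in B)\ge\frac12$, then the set $B+\{h:\norm h_\CH\le R\}$ has inner probability at least $1-e^{-R^2/2}$. Take $B=\{N_0\le L\}$. If $\xi=\xi'+h$ with $\xi'\in B$, then by (A1) the equation driven by $\xi$ is \eqref{eq:shift}, with $F$ the nonlinearity belonging to $\xi'$. The first part of Proposition \ref{prop:det} now gives \eqref{eq:gauss}. The case $T=\infty$ follows by monotone convergence.

For the second part, note that $H^{-s}\subset L^q$ for some finite $q\ge2$ with $q>d/2$, because $s\le0$ and $s<2-d/2$. Fix $x$, and let $p_x\ge0$ be the kernel of $\int_0^TP_r\,dr$ at $x$. Apply \eqref{eq:cm} with $\varphi=p_x\,h/|h|$, taken to be $0$ where $h=0$. If $\mathcal C\ge0$ is the covariance of $\xi_1$, then
\[
\E\langle\xi,\varphi\rangle^2=\int_{\T^d\times\T^d}\mathcal C(y,y')\,\varphi(y)\cdot\varphi(y')\,dy\,dy'\le\E\langle\xi_1,p_x\rangle^2\le v_T .
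\]
Hence $\int_0^TP_r|h|\,dr\le\sqrt{v_T}\,\norm h_\CH$. The second part of Proposition \ref{prop:det} and Borell's inequality give \eqref{eq:sharp}.
\end{proof}

\appendix
\section{Examples showing optimality}

The examples are constant in space. Fix an odd integer $n>2/\alpha$ that exceeds the number of noises in each of our symbols. The next lemma turns rough path bounds into model bounds.

\begin{lemma}\label{lem:rp}
Let $\xi=\xi(t)$ be smooth. Suppose that its iterated integrals of each order $k\le n$ over any interval $[t,t']$ are bounded by $C_1|t'-t|^{k\alpha/2}$. Then for every $g\in\R$, the canonical model of $g\xi$ satisfies $\sup_jN_j\le C(1\vee|g|)$, where $C$ depends on $\xi$ only through $C_1$.
\end{lemma}

\begin{proof}
The canonical model is homogeneous in the noise, so we may take $g=1$. The function $\bar K(r)=\int K(r,x)\,dx$ is smooth and compactly supported on $[0,\infty)$, with $\bar K(0+)=1$. If $f(t,x)$ is affine in $x$, then evenness of $K$ gives
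\[
K*f=\int_0^\infty\bar K(r)f(t-r,x)\,dr,\qquad\partial_t(K*f)=f+\tilde f,\qquad\tilde f:=\int_0^\infty\bar K'(r)f(t-r,x)\,dr .
\]
Fix $z=(t_0,x_0)$ and work on time windows of bounded length around $t_0$. Call a \emph{word} an iterated integral from $t_0$ to $t$ whose integrands are components $\xi_i$, each of weight $\alpha$, or uniformly bounded smooth functions of time, each of weight $2$. A word of total weight $w$ with at most $n$ noises is $O(|t-t_0|^{w/2})$, and the same holds over any other interval. For words made of noises this is the hypothesis, and for a single bounded integrand it is clear. In all other cases $w/2>1$, and the bound follows by induction on the length from Chen's relation and the sewing lemma \cite{FH}.

We claim that if $\tau\in V$ contains no polynomial factor, then $\Pi_z\tau$ is a sum of boundedly many words of weight at least $|\tau|$, each with at most $n(\tau)$ noises. This holds for $\tau=\mathbf 1$, and the shuffle identity shows that it is preserved by products. If it holds for $\tau$, then $f=\Pi_z(\tau\Xi_i)$ is the derivative of a sum of words of weight at least $|\tau|+\alpha$. Integration by parts gives the model bound for $\tau\Xi_i$ and shows that $\tilde f$ is bounded. If $\CI(\tau\Xi_i)\in V$, its homogeneity is below $2$, so $\Pi_z\CI(\tau\Xi_i)=\int_{t_0}^t(f+\tilde f)$ has the claimed form. This proves the claim.

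Since $\gamma<2$, a symbol in $V$ contains at most one polynomial factor, a spatial $X_i$. Wherever it sits in the tree, it multiplies $\Pi_z\tau$ by $(x-x_0)_i$. So the bounds on $\Pi$ hold for all $\tau$ and $\tau\Xi_i$ with $\tau\in V$. The extension theorem \cite[Theorem 5.14]{Hai} bounds $\Pi$ and $\Gamma$ on $\CI(\tau\Xi_i)$ in terms of the model on the sector generated by $\tau\Xi_i$. As $\Gamma$ is multiplicative, the remaining bounds follow by induction on the number of noises.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let $e_1,e_2$ be the unit coordinate segments in $\R^2$. Define paths by concatenation: $\pi_0=e_2$ and $\pi_{k+1}=e_1\pi_ke_1^{-1}\pi_k^{-1}$. By Chen's relation, the signature of $\pi_n$ is $1+\operatorname{ad}_{e_1}^ne_2$ up to terms of order greater than $n+1$. Traverse $\pi_n$ with a velocity $\zeta\in C_c^\infty((0,1);\R^2)$.

The vector fields $V_1=\cos y\,\partial_y$ and $V_2=\sin y\,\partial_y$ satisfy $[V_1,V_2]=\partial_y$ and $[V_1,\partial_y]=V_2$. As $n$ is odd, $\operatorname{ad}_{V_1}^nV_2=\partial_y$. By Taylor expansion, the time-one map $\phi_A$ of $\dot y=A\,\sigma(y)\cdot\zeta$ satisfies $\phi_A(y)=y+A^{n+1}+O(|A|^{n+2})$, uniformly in $y$. So there is $A_0>0$ with
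\begin{equation}\label{eq:loop}
\tfrac12A^{n+1}\le\phi_A(y)-y\le2A^{n+1}\qquad\text{for }|A|\le A_0,\ y\in\R .
\end{equation}
By the \emph{loop} on $[t_0,t_0+\theta]$ we mean the function $\theta^{\alpha/2-1}\zeta((t-t_0)/\theta)$. Consider a locally finite sum of loops on non-overlapping intervals. Complete loops have trivial signature up to order $n$. An interval $[t,t']$ meets at most two incomplete loops, and the path traced in each has length at most $C\theta^{\alpha/2}\min\{1,|t'-t|/\theta\}\le C|t'-t|^{\alpha/2}$. Hence every such sum satisfies the hypothesis of Lemma \ref{lem:rp}, with the same $C_1$.

\medskip\noindent\emph{Part 1.}
Let $\theta\le1$. Put a loop on each interval $[k\theta,(k+1)\theta]$, $k\in\mathbb Z$, and multiply the sum by $g=A_0\theta^{-\alpha/2}$. Then $\sup_jN_j\le C\theta^{-\alpha/2}$, and we choose $\theta$ so that the right side equals $N$. The solution satisfies $\dot u=-m^2u+\sigma(u)\cdot\xi$. Let $Y=\sup_{t\le T}|u(t)|$. By \eqref{eq:loop} and Gronwall's lemma, each loop in $[0,T]$ increases $u$ by at least $\frac12A_0^{n+1}-Cm^2Y\theta$. There are between $T/(2\theta)$ and $T/\theta$ such loops, so $Y\ge cT/\theta-Cm^2TY$. This gives $Y\ge c\,T_mN^{2/\alpha}$.

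\medskip\noindent\emph{Part 2.}
For $j\ge1$ let $\theta_j=2^{-j!}$, and fill $I_j=[1-2^{1-j},1-2^{-j}]$ with $2^{-j}/\theta_j$ loops of duration $\theta_j$. Let $\xi^J$ be the sum of the loops in $I_1,\dots,I_J$, multiplied by a standard Gaussian variable $g$. Lemma \ref{lem:rp} gives the bound on the models. We have $u^J(1)=\sum_{j\le J}D_j$, where the increment $D_j$ over $I_j$ does not depend on $J$. It always satisfies $|D_j|\le C|g|/\theta_j$. Once $|g|\theta_j^{\alpha/2}\le A_0$, \eqref{eq:loop} gives
\[
0\le D_j\le2g^{n+1}\theta_j^{(n+1)\alpha/2-1},
\]
so the series converges. The event $g\theta_j^{\alpha/2}\in[A_0/2,A_0]$ has probability at least $c\exp(-C\theta_j^{-\alpha})$. On this event, since $\theta_{j-1}=\theta_j^{1/j}$ and $\alpha<2$,
\[
u(1)\ge c\,2^{-j}\theta_j^{-1}-C\theta_j^{-\alpha/2}\theta_{j-1}^{-1}=\theta_j^{-1+o(1)}\qquad\text{as }j\to\infty .
\]
Therefore $\E\exp(|u(1)|^\kappa)=\infty$ for every $\kappa>\alpha$.
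\end{proof}

\begin{thebibliography}{BCCH21}\small
\bibitem[BB]{BB} I.~Bailleul and Y.~Bruned. Locality for singular stochastic PDEs. arXiv:2109.00399.
\bibitem[BHT25]{BHT} I.~Bailleul, M.~Hoshino and R.~Takano. Transportation cost inequalities for singular SPDEs. arXiv:2511.19216.
\bibitem[BGV26]{BGV} A.~Blessing Neam\c tu and M.~Ghani Varzaneh. Random attractors and synchronization for singular SPDEs. arXiv:2612.07482.
\bibitem[BG22]{BG} H.~Boedihardjo and X.~Geng. On the lack of Gaussian tail for rough line integrals along fractional Brownian paths. arXiv:2206.12161.
\bibitem[Bor75]{Bor} C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975).
\bibitem[BC26]{BC} B.~Bringmann and S.~Cao. Global well-posedness of the dynamical sine-Gordon model up to $6\pi$. 2026.
\bibitem[BCCH21]{BCCH} Y.~Bruned, A.~Chandra, I.~Chevyrev and M.~Hairer. Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} 23 (2021).
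\bibitem[CFW24]{CFW} A.~Chandra, G.~de Lima Feltes and H.~Weber. A priori bounds for 2-d generalised parabolic Anderson model. arXiv:2402.05544.
\bibitem[CH16]{CH} A.~Chandra and M.~Hairer. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.
\bibitem[CLL13]{CLL} T.~Cass, C.~Litterer and T.~Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013).
\bibitem[ES26]{ES} S.~Esquivel and F.~Schwarzfischer. A priori bounds for the generalized parabolic Anderson model in the full subcritical regime. arXiv:2608.22911.
\bibitem[FH20]{FH} P.~Friz and M.~Hairer. \emph{A Course on Rough Paths}. 2nd edition, Springer, 2020.
\bibitem[FK22]{FK} P.~Friz and T.~Klose. Precise Laplace asymptotics for singular stochastic PDEs: the case of 2D gPAM. \emph{J. Funct. Anal.} 283 (2022).
\bibitem[Hai14]{Hai} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).
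\bibitem[HL15]{HL} M.~Hairer and C.~Labb\'e. A simple construction of the continuum parabolic Anderson model on $\R^2$. \emph{Electron. Commun. Probab.} 20 (2015).
\bibitem[HS24]{HS} M.~Hairer and R.~Steele. The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem[LT91]{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[SS26]{SS} J.~Sauer and R.~Steele. Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime. arXiv:2609.09096.
\bibitem[SZZ26]{SZZ} H.~Shen, R.~Zhu and X.~Zhu. Global well-posedness for generalized parabolic Anderson model on the whole plane. arXiv:2606.26681.
\bibitem[Sta65]{Sta} G.~Stampacchia. Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. \emph{Ann. Inst. Fourier} 15 (1965).
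\bibitem[Whi00]{Whi} B.~White. The size of the singular set in mean curvature flow of mean-convex sets. \emph{J. Amer. Math. Soc.} 13 (2000).
\end{thebibliography}

\end{document}
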